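\documentclass[pra,aps,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Generic hysteresis in three-dimensional quantized vortex shedding}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown analytically that periodic vortex shedding in a three-dimensional
superfluid is hysteretic for a generic obstacle, of any size or shape, whose
laminar flow ends in a subsonic saddle-node bifurcation.
An amplitude equation derived from the Gross--Pitaevskii equation shows that
phonon emission is too weak to restore the laminar flow at the critical
velocity.
This excludes the infinite-period onset found in one and two dimensions.
In the limit of a narrow bistable region, the lower critical velocity $V_{c2}$
is obtained in closed form, and the shedding frequency grows as
$(V-V_{c2})^{1/3}$.
\end{abstract}

\maketitle

\section{Introduction}

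The state of a driven fluid often depends on its history.
The wake of a rod in a soap film is a classical example~\cite{Horvath}, and the
circulation of a stirred ring-shaped condensate is a quantum one~\cite{Eckel}.
A Josephson junction likewise keeps running below its critical current when
its damping is weak~\cite{McCumber}.

An obstacle moving through a Bose--Einstein condensate sheds quantized vortices
above a critical velocity $V_{c1}$~\cite{Frisch,Neely,Kwon}.
Following an observation in Ref.~\cite{Aioi}, Kadokura, Yoshida, and
Saito~\cite{Kadokura} found numerically that the shedding can persist down to a
velocity $V_{c2}<V_{c1}$.
They attributed this to the enhancement of the flow by the released vortices.
In two dimensions (2D) the bistability disappears for disks of radius below
about two healing lengths.
In three dimensions (3D) they demonstrated it for a Gaussian obstacle at one
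velocity, and noted similar behavior for a rigid sphere.
Subcritical dissipation due to vortex stretching is also known for a long
cylinder~\cite{Nore}.

The usual picture of the onset, however, has no hysteresis.
The laminar flow ends in a saddle-node
bifurcation~\cite{Hakim,Josserand,Huepe,Winiecki}, and in one and two
dimensions the shedding period has been found to diverge as
$(V-V_{c1})^{-1/2}$~\cite{Huepe,Pham}.
Geracitano \textit{et al.}~\cite{Geracitano} recently identified the 2D onset
as a saddle-node bifurcation on an invariant circle.
Pham and Brachet~\cite{Pham} compared several one-dimensional systems and found
subcritical emission only in those with a gap in the wave spectrum.
On a finite torus, Kunimi and Kato~\cite{Kunimi} found the scaling of a
Hamiltonian saddle-node bifurcation.
They asked when each type of bifurcation occurs and how its normal form follows
from the Gross--Pitaevskii (GP) equation.

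Here we show that in an infinite 3D superfluid, although the spectrum is
gapless, hysteresis is the rule and an onset without it requires fine tuning.
Each emission leaves the flow near the obstacle oscillating in a potential
well, which shrinks as the vortex recedes.
In 3D the well shrinks faster than phonons can remove the oscillation, so that
another vortex is emitted.
This works even when the released vortices reduce the flow at the obstacle.
The result extends the 3D examples of Ref.~\cite{Kadokura} to generic
obstacles, and it also gives $V_{c2}$ and the shedding period in the limit
where the hysteresis is weakest.

We state the model and our assumptions in Sec.~\ref{s:form}.
In Sec.~\ref{s:results} we reduce the GP equation by matched asymptotic
expansions, prove a theorem on the reduced equation, and derive the
bistability.
Section~\ref{s:conc} summarizes the results and their limits.

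\section{Formulation of the problem}
\label{s:form}

We measure lengths in units of the healing length $\xi=\hbar/(mv_s)$,
velocities in units of the sound velocity $v_s$, and the density in units of
its value at infinity.
In the frame of an obstacle moving with velocity $-V\hat x$, the GP equation is
\begin{equation} \label{GP}
i\partial_t\psi=-\tfrac12\nabla^2\psi-iV\partial_x\psi+u\psi+(|\psi|^2-1)\psi ,
\end{equation}
with $\psi\to1$ at infinity.
The potential $u(\bm r)$ is localized in all three directions and is otherwise
arbitrary.
A rigid obstacle is described by $\psi=0$ on its surface.
Equation~(\ref{GP}) conserves the energy
\begin{eqnarray}
F&=&\int d\bm r\Bigl\{\tfrac12|\nabla\psi|^2
+V\,{\rm Im}[(\psi^*-1)\partial_x\psi]\nonumber\\
&&\qquad+u|\psi|^2+\tfrac12(|\psi|^2-1)^2\Bigr\}.
\end{eqnarray}

We make two assumptions.

(i) The laminar flow is a local minimum of $F$ for $V<V_{c1}$, and it ends in a
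nondegenerate saddle-node bifurcation at $V_{c1}<1$.
The merging of the laminar branch with a vortex-ring branch has been found
numerically for both penetrable and rigid spheres~\cite{Winiecki}.

(ii) The disturbance produced by an emission separates into outgoing sound and
finitely many solitary waves, which recede from the obstacle at nonzero speed.
We refer to these waves as rings, although they may also be rarefaction
pulses~\cite{Jones}.

Let $\psi_c$ be the laminar flow at $V_{c1}$, and put $\psi=\psi_c+w$ and
$\nu=V-V_{c1}$.
Then
\begin{equation} \label{w}
i\dot w=Hw+Q(w,w)+|w|^2w-i\nu\partial_x(\psi_c+w),
\end{equation}
where
\begin{eqnarray}
Hw&=&(-\tfrac12\nabla^2-iV_{c1}\partial_x+u+2|\psi_c|^2-1)w\nonumber\\
&&+\psi_c^2w^*,
\end{eqnarray}
and $Q$ is the symmetric real-bilinear map with
$Q(w,w)=2\psi_c|w|^2+\psi_c^*w^2$.
We use the real inner product
$\langle f,g\rangle=2\,{\rm Re}\int f^*g\,d\bm r$.
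The operator $H$ is symmetric, multiplication by $i$ is antisymmetric, and
$\langle w,Q(w',w'')\rangle$ is symmetric in its three arguments.

Assumption (i) means that $H\ge0$, that $H$ has exactly one zero mode $w_0$
decaying at infinity, and that
\begin{equation}
\alpha=\langle w_0,i\partial_x\psi_c\rangle,\quad
\beta=-\langle w_0,Q(w_0,w_0)\rangle
\end{equation}
are nonzero and have the same sign.
We choose the sign of $w_0$ so that both are positive, and call $w_0$ the soft
mode.

\section{Analytical results}
\label{s:results}

\subsection{Equation of motion of the soft mode}
\label{s:mode}

Far from the obstacle we write $w=\psi_c(\rho/2+i\theta)$, where $\rho$ and
$\theta$ are the changes in the density and the phase.
At long wavelengths they obey
\begin{equation} \label{wave}
\rho=-D_t\theta,\qquad D_t^2\theta-\nabla^2\theta=0,
\end{equation}
with $D_t=\partial_t+V\partial_x$.
In this subsection $V$ may be replaced by $V_{c1}$ in all coefficients.
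The static Green's function of Eq.~(\ref{wave}) is
\begin{equation}
G=\frac{1}{4\pi\sqrt{x^2+(1-V^2)(y^2+z^2)}}.
\end{equation}
A static mode carries no net flux, so its far field is dipolar,
$\theta_0\simeq\bm d\cdot\nabla G=O(r^{-2})$ and $\rho_0=O(r^{-3})$.

Since $\langle w_0,iw_0\rangle=0$, there is a decaying solution $w_1$ of
\begin{equation}
Hw_1=iw_0 .
\end{equation}
Solving Eq.~(\ref{wave}) to first order in the time derivative gives its far
field,
\begin{equation}
\theta_1\simeq qG+\frac{V}{1-V^2}\,\bm d\cdot\nabla(xG),
\end{equation}
with a constant $q$.
Thus $\theta_1=O(r^{-1})$ and $\rho_1=O(r^{-2})$.
We define
\begin{equation} \label{M}
M=\langle w_1,iw_0\rangle=\langle w_1,Hw_1\rangle .
\end{equation}
At large $r$ the first integrand is
$\theta_1\rho_0-\rho_1\theta_0=O(r^{-4})$, so $M$ is finite in 3D.
It is positive because $H\ge0$ and $Hw_1\ne0$.

We now expand in a small parameter $\eta$, with $\partial_t=O(\eta)$,
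$\nu=O(\eta^4)$, and a real amplitude $A(t)=O(\eta^2)$.
For $r\ll\eta^{-1}$ we put
\begin{equation}
w=Aw_0+\dot Aw_1+w^{(4)}+w^{(5)}+\cdots ,
\end{equation}
where $w^{(k)}=O(\eta^k)$.
Equation~(\ref{w}) is then satisfied at orders $\eta^2$ and $\eta^3$.
The next two orders are
\begin{eqnarray}
Hw^{(4)}&=&i\ddot Aw_1-A^2Q(w_0,w_0)+i\nu\partial_x\psi_c,\label{o4}\\
Hw^{(5)}&=&i\dot w^{(4)}-2A\dot A\,Q(w_0,w_1).\label{o5}
\end{eqnarray}
For $r\gg1$ this expansion matches the outgoing solution of
\begin{equation} \label{source}
D_t^2\theta-\nabla^2\theta=q\dot A\,\delta(\bm r)
+A\,\bm d\cdot\nabla\delta(\bm r).
\end{equation}
Expanding the retardation shows that $\theta^{(4)}$ is of order $\ddot A\,r^0$
and $\theta^{(5)}$ of order $\dddot A\,r$ at large $r$.

We project Eq.~(\ref{o4}) on $w_0$, integrating over a large ball.
The surface terms are $O(r^{-1})$ and $\langle w_0,iw_1\rangle=-M$, which gives
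$M\ddot A=\alpha\nu+\beta A^2$.

In the projection of Eq.~(\ref{o5}) we use Eq.~(\ref{o4}) and
$\langle w_1,iw_1\rangle=0$.
Up to surface terms,
\begin{eqnarray}
\langle w_0,i\dot w^{(4)}\rangle&=&-\langle w_1,H\dot w^{(4)}\rangle
\nonumber\\
&=&2A\dot A\,\langle w_1,Q(w_0,w_0)\rangle ,
\end{eqnarray}
which cancels the last term of Eq.~(\ref{o5}).
The surviving surface terms pair $w_1$ with $\dot w^{(4)}$ and $w_0$ with
$w^{(5)}$, and both are finite multiples of $\dddot A$.
Hence
\begin{equation} \label{amp}
M\ddot A=\alpha\nu+\beta A^2+\gamma\dddot A+O(\eta^6).
\end{equation}

The coefficient $\gamma$ follows from energy balance.
For $A={\rm Re}\,A_\omega e^{-i\omega t}$, the source in Eq.~(\ref{source})
radiates the mean power
\begin{equation}
\frac{\omega|A_\omega|^2}{2}\,{\rm Im}\int\frac{d\bm k}{(2\pi)^3}
\frac{(q\omega-\bm d\cdot\bm k)^2}{k^2-(\omega-Vk_x+i0)^2}.
\end{equation}
The pole is at $k=\omega/(1+Ve_x)$, where $\bm e=\bm k/k$.
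Equating the power to the mean loss $\gamma\omega^4|A_\omega|^2/2$ in
Eq.~(\ref{amp}), we find
\begin{equation} \label{gamma}
\gamma=\frac{1}{16\pi^2}\int d\Omega_{\bm e}\,
\frac{[q(1+Ve_x)-\bm d\cdot\bm e]^2}{(1+Ve_x)^4}.
\end{equation}

There is no friction proportional to $\dot A$ in Eq.~(\ref{amp}).
The bifurcation in an infinite 3D system is therefore Hamiltonian at leading
order, with the normal form proposed in Ref.~\cite{Kunimi} and the mass
(\ref{M}).
The first correction is a radiation reaction of the Abraham--Lorentz type.

\subsection{Force due to the wake}

Let the most recent emission occur at $t=0$.
The linear field of the emitted sound does not linger at the obstacle, because
the 3D wave equation leaves no tail and the Bogoliubov group velocity exceeds
$V$.
What remains is the long-wavelength field of the rings, together with that of
the sound packets at second order in their amplitude.

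Let $-\nabla\cdot\bm j$ and $-\chi$ denote the nonlinear terms on the
right-hand sides of the continuity and Bernoulli equations.
They enter the wave equation (\ref{wave}) as the source
$\nabla\cdot\bm j-D_t\chi$.
The phase jump across the disk spanned by a ring adds a dipole source.
Seen from a distance, a ring or sound packet receding with velocity
$\bm W\ne0$ is thus a source with one space or time derivative acting on
$\Theta(t)\delta(\bm r-\bm Wt)$, where $\Theta$ is the step function.
The strength of a sound packet is of the order of its energy, so the sum over
packets converges.

Such a source is homogeneous of degree $-4$ in $(\bm r,t)$.
Its retarded field $\theta$ therefore has degree $-2$, and $\nabla\theta$ and
$\rho$ have degree $-3$.
The field is regular at the obstacle, which lies inside the sound front and off
the trajectory of the source.
The obstacle thus feels a slow and nearly uniform change in the incident
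velocity and density, proportional to $t^{-3}$.
Like the change $\nu$ in the velocity, this adds a force to Eq.~(\ref{amp}).

We introduce
\begin{equation}
a=\frac{\beta A}{M},\quad \epsilon=\frac{\alpha\beta}{M^2}(V-V_{c1}),\quad
\kappa=\frac{\gamma}{M}.
\end{equation}
As usual for radiation reaction~\cite{Landau}, we eliminate $\dddot a$ by using
the leading-order equation.
The result is
\begin{equation} \label{red}
\ddot a=\epsilon+f(t)+a^2+2\kappa a\dot a,
\end{equation}
where each previous emission, at time $t_j$, contributes
\begin{equation} \label{force}
f_j(t)\simeq-\frac{b_j}{(t-t_j)^3}
\end{equation}
to $f$.
A ring that reduces the flow at the obstacle has $b_j>0$.

For $f=0$ and $\epsilon<0$, the laminar flow is $a=-|\epsilon|^{1/2}$.
Its soft mode is a sharp resonance at the complex frequency
\begin{equation} \label{res}
\omega\simeq\sqrt2\,|\epsilon|^{1/4}-i\kappa|\epsilon|^{1/2}.
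\end{equation}

\subsection{Recapture by the laminar flow}
\label{s:capture}

We next determine which states can remain near the laminar flow forever.
So that the answer does not depend on the truncation of Eq.~(\ref{red}), we
consider any smooth planar system
\begin{equation} \label{gen}
\dot{\bm Z}=\bm X(\bm Z)+\bm Y(\bm Z,t),\qquad \bm Z=(a,p),
\end{equation}
that satisfies, for $|\bm Z|\le1$ and $t\ge t_0\ge1$,
\begin{eqnarray}
&&|X_a-p|\le K|\bm Z|^2,\qquad |{\rm div}\bm X|\le K|\bm Z|,\nonumber\\
&&|X_p-a^2|\le K(|p||\bm Z|+|\bm Z|^3),\label{hyp}\\
&&|\bm Y|+|{\rm div}\bm Y|\le K'g(t),\quad g(t)=|\epsilon|+t^{-3}.\nonumber
\end{eqnarray}
After finitely many emissions, Eq.~(\ref{red}) is of this form with
$p=\dot a$ and either sign of $b_j$.
So is any version of it with smooth higher-order corrections.
We put
\begin{equation}
\|\bm Z\|=\max(|a|^{1/2},|p|^{1/3}),
\end{equation}
and let $N$ be the neighborhood $\|\bm Z\|\le\eta_0$.

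\textit{Theorem.}
There is an $\eta_0>0$, depending only on $K$, with the following property.
For $|\epsilon|\le1$, the points $\bm Z(t_0)$ whose orbits stay in $N$ for all
$t\ge t_0$ form a closed set $B_\epsilon$ with
\begin{equation} \label{area}
{\rm area}(B_\epsilon)\le C|\epsilon|^{5/4},
\end{equation}
where $C$ depends only on $K$, $K'$, and $t_0$.
In particular, $B_0$ has zero area.

The proof uses the following bound, which we obtain by a doubling argument of
the kind used in Ref.~\cite{Polacik}.

\textit{Lemma.}
There are positive constants $\eta_0$, $L$, and $\sigma$, depending only on
$K$, such that if an orbit stays in $N$ and $|\bm Y|\le y$ for $|t-s|\le\ell$,
then
\begin{equation} \label{lemma}
\|\bm Z(s)\|\le\max\bigl[2L/\ell,\,(2y/\sigma)^{1/4}\bigr].
\end{equation}

\textit{Proof of the lemma.}
Consider first the model system $\dot a=p$, $\dot p=a^2$.
Since $a(t)$ is convex, its only orbit that is bounded in both time directions
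is $\bm Z=0$.
The curve $\|\bm Z\|=1$ is compact, so there is an $L$ such that every orbit
starting on it reaches $\|\bm Z\|>3$ at some time $|t|\le L$.
By Gronwall's inequality there is then a $\sigma>0$ such that, if the vector
field is changed by at most $\sigma$ in $\|\bm Z\|\le2$, every such orbit still
reaches $\|\bm Z\|=2$ at some time $|t|\le L$.

Now put $\eta=\|\bm Z(s)\|$ and suppose that Eq.~(\ref{lemma}) fails.
Rescale by $a=\eta^2\tilde a$, $p=\eta^3\tilde p$, and $t=s+\tilde t/\eta$.
By Eq.~(\ref{hyp}), in $\|\tilde{\bm Z}\|\le2$ the rescaled vector field differs
from the model by at most $O(K\eta)+y/\eta^4$.
The first term is below $\sigma/2$ if $\eta_0$ is small enough, and the second
is below $\sigma/2$ by supposition.
Hence $\|\bm Z(s_1)\|=2\eta$ at a time $s_1$ with $|s_1-s|\le L/\eta$.

We repeat the argument at $s_1$ with $2\eta$ in place of $\eta$, and so on.
All the times involved lie within
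$(L/\eta)(1+\frac12+\cdots)=2L/\eta<\ell$ of $s$.
The norm therefore doubles indefinitely while the orbit stays in $N$, which is
a contradiction.

\textit{Proof of the theorem.}
The set $B_\epsilon$ is closed by continuous dependence on the initial point.
Take an orbit starting in $B_\epsilon$ and a time $s\ge2t_0$.
We apply the lemma with $\ell=s/2$ and $y=8K'g(s)$.
Since $1/s\le g(s)^{1/4}$, this gives
\begin{equation} \label{small}
\|\bm Z(s)\|\le C_1g(s)^{1/4}.
\end{equation}
At time $s$, the image of $B_\epsilon$ thus lies in a rectangle of area
$4C_1^5g(s)^{5/4}$.

By Eqs.~(\ref{hyp}) and (\ref{small}), the divergence of the vector field along
these orbits obeys
\begin{equation} \label{div}
|{\rm div}(\bm X+\bm Y)|\le C_2(|\epsilon|^{1/2}+t^{-3/2})
\end{equation}
for $t\ge2t_0$.
It is bounded for $t_0\le t\le2t_0$.
Because $t^{-3/2}$ is integrable, Liouville's formula for the change of area
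yields
\begin{equation}
{\rm area}(B_\epsilon)\le
C_3\,e^{C_2|\epsilon|^{1/2}s}\,(|\epsilon|+s^{-3})^{5/4}.
\end{equation}
For $\epsilon=0$ we let $s\to\infty$.
Otherwise we take $s=2t_0|\epsilon|^{-1/3}$, for which
$|\epsilon|^{1/2}s\le2t_0$.
This proves Eq.~(\ref{area}).

The situation is very different for the overdamped normal form
$\dot a=\epsilon+a^2$, which describes the one-dimensional onset~\cite{Pham}.
There the whole half-line $a<0$ is recaptured at $\epsilon=0$.

\subsection{Bistability for a generic obstacle}
\label{s:generic}

We call a period of time that the flow spends in $N$ a quiet interval.
The flow returns to the laminar state only if one of its quiet intervals is
infinite.

The theorem has a consequence for every obstacle satisfying (i) and (ii),
whether or not its shedding is periodic.
Suppose that noise, however weak, gives the entry point $\bm Z(t_0)$ of each
quiet interval a probability density.
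At $V=V_{c1}$, each of the countably many quiet intervals is then infinite with
probability zero.
Once shedding has started, the flow almost surely never settles back into the
laminar state.
Slightly below $V_{c1}$, if the density is bounded, a given quiet interval is
infinite with probability $O[(V_{c1}-V)^{5/4}]$.

We now turn to the dynamics without noise, for which our main result is the
following.
\textit{If a generic 3D obstacle has a branch of stable periodic shedding
states just above $V_{c1}$, with a fixed number of rings per period, then this
branch continues below $V_{c1}$.
It coexists there with the stable laminar flow, so that $V_{c2}<V_{c1}$.}
The meaning of ``generic'' is specified at the end of the derivation.

The velocity $V_{c1}$ is singled out only by the bifurcation of the laminar
flow.
Unless an unrelated bifurcation happens to lie at the same velocity, the
periodic branch can end at $V_{c1}$ only by running into $\psi_c$.
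This is the infinite-period onset, in which the time spent in $N$ diverges as
$V\to V_{c1}$ while the rest of the cycle stays finite.

Suppose that this happens, and shift the origin of time to the end of a
diverging quiet interval.
By Eq.~(\ref{force}), the total force of all earlier rings tends to zero during
the second half of the interval, so $\bm Y\to0$.
By the lemma, the limiting orbit satisfies $\|\bm Z(t)\|\le2L/|t|$ for $t<0$.
It therefore emerges from $\bm Z=0$.
The equilibrium of $\dot{\bm Z}=\bm X$ is a cusp, from which exactly one orbit
emerges~\cite{Perko}.
To leading order this orbit is $a=6/t^2$.

Its continuation under Eq.~(\ref{GP}) is the flow that develops spontaneously
from $\psi_c$ at $V=V_{c1}$.
We call it the critical flow.
It is determined by $u$ alone and has no adjustable parameter.
The periodic states converge to it on every finite time interval.
Since they emit a fixed number of rings before their next diverging quiet
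interval, the critical flow must emit finitely many rings and then stay in $N$
forever.
An infinite-period onset thus requires
\begin{equation} \label{tune}
\bm Z_{\rm crit}(t_0)\in B_0 ,
\end{equation}
where $\bm Z_{\rm crit}(t_0)$ is the entry point of the critical flow after its
last emission.

By the theorem, Eq.~(\ref{tune}) asks a single point, fixed by the
short-distance dynamics of the emission, to lie in a closed set of zero area.
Energy conservation does not enforce this, since the rings and the sound take
up whatever energy the soft mode does not keep.
We call an obstacle generic if neither Eq.~(\ref{tune}) nor an unrelated
bifurcation at exactly $V_{c1}$ occurs.
For such an obstacle the period remains finite at $V_{c1}$ and the branch
passes through it, which is the stated result.

\subsection{Lower critical velocity and shedding period}
\label{s:window}

The preceding argument takes the periodic state above $V_{c1}$ as given.
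We now construct the periodic state, and find $V_{c2}$, in the case least
favorable to hysteresis.
In this case the critical flow emits one ring that shields the obstacle,
$f=-b/t^3$ with $b>0$, and leaves only a small oscillation behind.

Equation~(\ref{red}) describes motion in the potential
\begin{equation}
\lambda a-\frac{a^3}{3},\qquad \lambda(t)=-\epsilon-f(t).
\end{equation}
The potential has a well at $a=-\sqrt\lambda$, with frequency
$\omega=\sqrt2\lambda^{1/4}$, and a barrier at $a=\sqrt\lambda$.
The separatrix encloses the area
\begin{eqnarray}
\Sigma(\lambda)&=&2\sqrt{\frac23}\int_{-2\sqrt\lambda}^{\sqrt\lambda}
(\sqrt\lambda-a)\sqrt{a+2\sqrt\lambda}\,da\nonumber\\
&=&\frac{24\sqrt2}{5}\lambda^{5/4}.
\end{eqnarray}

Let $I$ be the area enclosed by the oscillation in the $(a,\dot a)$ plane.
For $t\gg1$ the well changes adiabatically, since
$|\dot\omega|/\omega^2=O(t^{-1/4})$.
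The area then changes only through radiation, with
$|\dot I|\le4\kappa\sqrt\lambda\,I$.
On the critical flow $\sqrt\lambda\propto t^{-3/2}$ is integrable, so $I$ levels
off at a constant.
From now on $I$ denotes this constant, which is a property of the obstacle.
We consider $0<I\ll1$.

The oscillation spills over the barrier, and the next ring is emitted, when
$\Sigma(\lambda)$ has decreased to $I$.
This occurs at
\begin{equation} \label{lstar}
\lambda=\lambda_*=\left(\frac{5I}{24\sqrt2}\right)^{4/5}.
\end{equation}
For $\epsilon=O(\lambda_*)$, the time between emissions is
$T\sim\lambda_*^{-1/3}$, and three estimates show that the same rule applies to
every cycle.

First, the additional damping due to $\epsilon$ and to the older rings changes
$I$ by a fraction $O(\lambda_*^{1/2}T)=O(\lambda_*^{1/6})$.
Second, each emission takes place under a force $O(\lambda_*)$ and with a
soft-mode energy $O(\lambda_*^{3/2})$.
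It therefore differs from the critical flow by $O(\lambda_*)$.
This is small compared with the amplitude $I^{1/2}\sim\lambda_*^{5/8}$ of the
oscillation, so each emission reproduces the same $I$ and $b$.

Third, crossing the separatrix takes a time of order $\omega^{-1}$, up to
logarithms~\cite{Cary}.
This makes the emission times jitter by a fraction
$(\omega T)^{-1}\sim I^{1/15}$ of the period.
A delay comparable to $T$ requires the orbit to pass exponentially close in
$\omega T$ to the top of the barrier.
That effect lies beyond all orders in $I$, and we neglect it.

To leading order, the emission times therefore obey
\begin{equation} \label{map}
b\sum_{j=0}^{n}\frac{1}{(t_{n+1}-t_{n-j})^3}=\epsilon+\lambda_* .
\end{equation}
The left-hand side decreases from infinity to zero as $t_{n+1}$ increases from
$t_n$.
For $\epsilon<-\lambda_*$ there is no solution, and the shedding stops.
For $\epsilon>-\lambda_*$ there is exactly one solution at every step, so a
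single triggered emission starts an endless train.
Hence
\begin{equation} \label{Vc2}
V_{c1}-V_{c2}=\frac{M^2}{\alpha\beta}
\left(\frac{5I}{24\sqrt2}\right)^{4/5}.
\end{equation}

The train always becomes periodic.
To see this, put $T_n=t_{n+1}-t_n$.
The $j=0$ term of Eq.~(\ref{map}) bounds $T_n$ from below, and inserting this
bound in the other terms bounds $T_n$ from above.
Let $T_+$ and $T_-$ be the upper and lower limits of $T_n$ as $n\to\infty$.
Taking Eq.~(\ref{map}) along subsequences that approach them gives
\begin{equation} \label{sand}
\sum_{j=0}^\infty\frac{1}{(T_-+jT_+)^3}\le\frac{\epsilon+\lambda_*}{b}
\le\sum_{j=0}^\infty\frac{1}{(T_++jT_-)^3}.
\end{equation}
Put $k=T_+/T_-\ge1$.
For $j\ge1$ we have $(1+jk)^{-3}\ge k^{-3}(1+j)^{-3}$ and
$(k+j)^{-3}\le(1+j)^{-3}$.
The left sum minus the right sum is therefore at least
\begin{equation}
T_-^{-3}(1-k^{-3})[2-\zeta(3)],
\end{equation}
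where $\zeta(3)\simeq1.202$.
This is compatible with Eq.~(\ref{sand}) only if $k=1$.
Thus $T_n$ converges to a period $T$ given by
\begin{equation} \label{period}
\frac1T=\left[\frac{\epsilon+\lambda_*}{\zeta(3)\,b}\right]^{1/3}
=\frac{1}{T(V_{c1})}\left(\frac{V-V_{c2}}{V_{c1}-V_{c2}}\right)^{1/3}.
\end{equation}
The argument does not depend on the early emission times, so the periodic state
is stable.

Equation~(\ref{period}) holds as $I\to0$ at fixed $\epsilon/\lambda_*>-1$.
The frequency is finite and smooth at $V_{c1}$.
The bistable region closes only at $I=0$, which requires both the displacement
and the velocity of the residual oscillation to vanish.

The width can also be expressed through observable quantities when the flow is
slow enough for the wake to be incompressible.
In physical units, a coaxial ring of radius $R$ at a distance $\ell\gg R$
reduces the incident velocity by $hR^2/(2m\ell^3)$.
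At $\epsilon=0$, Eq.~(\ref{map}) states that the total reduction at the moment
of emission equals $V_{c1}-V_{c2}$.
Therefore
\begin{equation} \label{obs}
V_{c1}-V_{c2}=\frac{\zeta(3)}{2}\,\frac{h}{m}\,\frac{R^2}{\Lambda^3},
\end{equation}
where $\Lambda$ is the spacing of the rings at $V=V_{c1}$.

\subsection{Comparison with two dimensions}

A scaling estimate shows why the same conclusion does not hold in 2D.
There $\theta_0=O(r^{-1})$, and the integral in Eq.~(\ref{M}) diverges
logarithmically.
It is cut off at the phonon wavelength, so $M\propto\ln[1/(-i\omega)]$.
The imaginary part of the logarithm gives a damping rate of order
$\omega/\ln(1/\omega)$, instead of the 3D rate of order $\omega^2$.
In addition, the wake force decays only as $t^{-2}$.

Up to logarithms, both the frequency and the damping rate then fall as
$t^{-1/2}$.
Unlike Eq.~(\ref{div}), this is not integrable, and the oscillation dies out
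faster than the well shrinks.
An open set of states can be recaptured, so that hysteresis in 2D depends on
the details of the emission.
This is consistent with the infinite-period onset of Ref.~\cite{Geracitano} and
with the loss of bistability for small disks in Ref.~\cite{Kadokura}.

\section{Conclusions}
\label{s:conc}

We derived from the GP equation the equation of motion (\ref{red}) for the soft
mode of a 3D flow near its critical velocity.
For this equation and its smooth perturbations, we proved that the states
recaptured by the laminar flow occupy an area $O[(V_{c1}-V)^{5/4}]$
[Eq.~(\ref{area})].
The infinite-period onset therefore requires fine tuning in 3D, and periodic
shedding from a generic obstacle persists below $V_{c1}$.
When the oscillation left by an emission is small, we constructed the stable
shedding state and obtained $V_{c2}$ and the period
[Eqs.~(\ref{Vc2}) and (\ref{period})].

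The reduction is an asymptotic expansion under assumptions (i) and (ii),
without rigorous error bounds for the GP equation.
We have not checked genericity or evaluated $I$ for a particular potential, and
the bistable region may be narrow.
The theory predicts that, in contrast to the 2D case, this region does not
vanish over a whole interval of obstacle radii as long as the assumptions hold
and the shedding is periodic.
This prediction, the resonance (\ref{res}), and the relation (\ref{obs}) can be
tested in 3D simulations with absorbing boundaries.

\end{document}
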